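# A short proof of Rondoš's theorem on derivatives and embeddings of C(K) spaces, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rondoš proved that an inequality between the relative cellularities of $K^{(\omega^\alpha n)}$ and $L^{(\omega^\alpha k)}$ forces every embedding of $C(K)$ into $C(L,E)$, for suitable $E$, to have distortion at least $\max\{3,(2n+2-k)/k\}$. We give a self-contained proof based on one short transfinite induction and a telescoping sum. It yields the stronger bound $2\lfloor n/k\rfloor+1$, which we show is optimal for all $\alpha$ and all $n\ge k$.

## 1. Introduction

Compact spaces are Hausdorff and nonempty, and Banach spaces are real. We write $K^{(\beta)}$ for the Cantor–Bendixson derivative of order $\beta$, $K^{(\infty)}$ for the perfect kernel, and $c(K)$ for the cellularity of $K$.

A family of sets is *point-finite* if each point lies in finitely many of its members. It is *point-bounded* if these numbers have a common finite bound. For $A\subseteq K$, let $c_{\rm pb}(A,K)$ be the supremum of the cardinalities of point-bounded families of open subsets of $K$ all of whose members meet $A$. Define $c_{\rm pf}(A,K)$ in the same way with point-finite families. Both cardinals are monotone in $A$.

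In Sections 1–3, $K$ and $L$ are compact spaces, $L$ is infinite, and
$$T:C(K)\to C(L,E)$$
is an isomorphic embedding. We treat two cases together:

* **(i)** $E$ has nontrivial cotype, and $c_*$ stands for $c_{\rm pb}$;
* **(ii)** $E$ contains no isomorphic copy of $c_0$, and $c_*$ stands for $c_{\rm pf}$.

### Known results

The main theorem of [7] and its principal consequence are as follows.

**Theorem A** (Rondoš [7, Theorem 1.2]). *Let $\alpha$ be an ordinal and $n\ge k\ge1$ integers. Suppose that $L^{(\omega^\alpha k)}$ is infinite and*
$$c_{\rm pb}(K^{(\omega^\alpha n)},K)>c_*(L^{(\omega^\alpha k)},L).$$
*Then $\|T\|\|T^{-1}\|\ge\max\{3,\frac{2n+2-k}{k}\}$.*

**Theorem B** (Rondoš [7, Theorem 1.3]). *For every ordinal $\alpha$,*
$$\min_{\beta<\omega^\alpha}c_{\rm pb}(K^{(\beta)},K)\le\min_{\beta<\omega^\alpha}c_*(L^{(\beta)},L).$$
*In particular, $c(K)\le c(L)$ and $c_{\rm pb}(K^{(\infty)},K)\le c_*(L^{(\infty)},L)$.*

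Theorem A continues a line of work that began with Gordon's bound $3$ [5], which was extended to spaces $E$ without $c_0$ in [4]. Candido and Galego [2] obtained the bound $2n+1$ for discrete target spaces. Rondoš and Somaglia [9] obtained estimates in terms of the heights of $K$ and $L$. Later work treats isometric embeddings and relative cellularity [8], and positive embeddings and exact distances for countable compacta [3].

The only proof of Theorem A that I know of is the original one. Besides a standard counting lemma, it uses four ingredients.

1. Proposition 2.4(a) of [9], which produces a bump function whose image is uniformly small on a compact set of small height. It is proved by a simultaneous transfinite induction, with an inner finite induction and an averaging step.
2. A further induction on infinite systems of tuples of functions. This controls all $j$-fold intersections of the sets $\{\|Tg_i\|\ge\varepsilon\}$ and thins out the system at each step.
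3. A norm estimate for tuples with bounded overlap [9, Lemma 2.2(b)].
4. A separate argument for the bound $3$, which relies on the proof of [4, Theorem 1.7].

### What is new

We prove the following statement directly.

**Theorem 1.** *Let $\beta$ be any ordinal and $m\ge1$ an integer. If*
$$c_{\rm pb}(K^{(\beta m)},K)>c_*(L^{(\beta)},L),$$
*then $\|T\|\|T^{-1}\|\ge 2m+1$.*

Here $\beta m=\beta+\dots+\beta$. Theorem 1 implies Theorem B, and it implies Theorem A with the constant $2\lfloor n/k\rfloor+1$. This constant is strictly larger than the earlier one whenever $n\ge2k$ and $k\nmid n+1$. Section 4 shows that it is optimal.

The simplification comes from the order of quantifiers. A norm in $C(L,E)$ is attained at a single point $y$. So we do not need a function whose image is small on a whole compact set. We need only, *for each $y$*, some function in a fixed order interval whose image is small at $y$. This is much easier to obtain (Lemma 3). The dependence on $y$ costs nothing, because consecutive order intervals telescope.

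As a result, the proof uses no averaging, no systems of tuples, no overlap counts and no property of the ordinals $\omega^\alpha$. The bound $3$ is just the case $m=1$.

The only Banach space theorem we quote is the following classical one, which [7] also uses. It is needed only in case (ii).

**Bessaga–Pełczyński theorem** [1]. *Suppose that $E$ contains no isomorphic copy of $c_0$ and that the finite sums $\sum\pm e_j$ of a sequence $(e_j)$ in $E$ are uniformly bounded. Then $\sum e_j$ converges. In particular, $e_j\to0$.*

Several ideas are borrowed. Lemma 2 is standard, and its use in Step 1 below adapts [7, Lemmas 3.2 and 3.3]. The induction in Lemma 3 is of the kind used for Gordon's theorem [4, 5] and for positive operators in [3]. Test functions with coefficients $1$ and $2$ also go back to Gordon; see [9, Lemma 2.2] for their history.

## 2. Proof of Theorem 1

A *bump* is a continuous function $f:K\to[0,1]$. It is a *$\gamma$-bump* if it equals $1$ on a neighbourhood of some point of $K^{(\gamma)}$. By Urysohn's lemma, for every open set $U$ meeting $K^{(\gamma)}$ there is a $\gamma$-bump vanishing outside $U$.

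**Lemma 2.** *Let $\varepsilon>0$, let $\mathcal U$ be a point-bounded family in $K$, and for each $U\in\mathcal U$ let $f_U$ be a bump vanishing outside $U$. Then, for each $y\in L$, only finitely many $U$ satisfy $\|Tf_U(y)\|\ge\varepsilon$. In case (i), their number is bounded independently of $y$.*

*Proof.* Suppose each point of $K$ lies in at most $N$ members of $\mathcal U$. Then all finite signed sums satisfy
$$\Big\|\sum\pm Tf_U(y)\Big\|\le N\|T\|.$$
In case (ii), apply the Bessaga–Pełczyński theorem. In case (i), cotype gives $C,q<\infty$ such that $(\sum\|e_j\|^q)^{1/q}\le C\max_\pm\|\sum\pm e_j\|$ for all finite sequences in $E$. So the number in question is at most $(CN\|T\|/\varepsilon)^q$. ∎

**Lemma 3.** *Let $\varepsilon>0$ and let $\delta,\beta$ be ordinals. Let $g$ be a $(\delta+\beta)$-bump, and let $F\subseteq L$ be closed and disjoint from $L^{(\beta)}$. Then there is a $\delta$-bump $h\le g$ such that, for every $y\in F$, some bump $f$ satisfies*
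$$h\le f\le g\qquad\text{and}\qquad\|Tf(y)\|<\varepsilon.$$

*Proof.* We use induction on $\beta$. If $F=\emptyset$, which is forced when $\beta=0$, take $h=g$.

Otherwise, by compactness, the least $\eta$ with $F\cap L^{(\eta)}=\emptyset$ is a successor $\xi+1\le\beta$. The set $F\cap L^{(\xi)}$ is compact and discrete, hence finite.

The function $g$ equals $1$ on an open set $V$ containing an accumulation point $x$ of $K^{(\delta+\xi)}$. So $V$ contains infinitely many disjoint open sets meeting $K^{(\delta+\xi)}$. (Separate $x$ from another point of $V\cap K^{(\delta+\xi)}$ by disjoint open subsets of $V$, and repeat inside the one containing $x$.) For each of these sets choose a $(\delta+\xi)$-bump vanishing outside it. By Lemma 2, one of these bumps, say $g'\le g$, satisfies $\|Tg'(y)\|<\varepsilon$ on the finite set $F\cap L^{(\xi)}$.

Thus the closed set $F'=\{y\in F:\|Tg'(y)\|\ge\varepsilon\}$ is disjoint from $L^{(\xi)}$. The induction hypothesis for $\xi$, $g'$ and $F'$ gives a $\delta$-bump $h\le g'$ that works for all $y\in F'$. For $y\in F\setminus F'$, take $f=g'$. ∎

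*Proof of Theorem 1.* Fix $\varepsilon>0$.

**Step 1. There is a $\beta m$-bump $g_0$ such that**
$$\|Tf(y)\|<\varepsilon\quad\text{for all bumps } f\le g_0\text{ and all }y\in L^{(\beta)}.\tag{1}$$

Put $\kappa=c_*(L^{(\beta)},L)$. Choose a point-bounded family $\mathcal U$ of open sets meeting $K^{(\beta m)}$ with $|\mathcal U|>\kappa$.

Suppose that no such $g_0$ exists. Then for every $U\in\mathcal U$ there is a bump $f_U$ vanishing outside $U$ such that the open set
$$W_U=\{y\in L:\|Tf_U(y)\|>\varepsilon/2\}$$
meets $L^{(\beta)}$. In particular $L^{(\beta)}\neq\emptyset$. Hence $\kappa$ is infinite, because each point of the infinite space $L$ has infinitely many open neighbourhoods and finite families are point-bounded.

By Lemma 2, the map $U\mapsto W_U$ is finite-to-one, and its range is point-finite, and point-bounded in case (i). This range has cardinality $|\mathcal U|>\kappa$, contradicting the definition of $\kappa$.

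**Step 2. There are bumps $g_0\ge g_1\ge\dots\ge g_m$, with $g_i$ a $\beta(m-i)$-bump, such that for all $y\in L$ and $1\le i\le m$ some bump $f_i$ satisfies**
$$g_i\le f_i\le g_{i-1}\qquad\text{and}\qquad\|Tf_i(y)\|<\varepsilon.\tag{2}$$

Given $g_{i-1}$, the closed set $F=\{y\in L:\|Tg_{i-1}(y)\|\ge\varepsilon\}$ is disjoint from $L^{(\beta)}$ by (1). Apply Lemma 3 with $g=g_{i-1}$ and $\delta=\beta(m-i)$, and put $g_i=h$. This gives (2) for $y\in F$. For $y\notin F$, take $f_i=g_{i-1}$.

**Step 3. The estimate.** Put $G=g_0+2(g_1+\dots+g_m)$. Since $g_m$ takes the value $1$, we have $\|G\|=2m+1$. Choose $y\in L$ with $\|TG(y)\|=\|TG\|$, and then choose $f_1,\dots,f_m$ as in (2). The function $s=\sum_{i=1}^m(f_i-g_i)$ satisfies
$$0\le s\le\sum_{i=1}^m(g_{i-1}-g_i)\le g_0,$$
so $\|g_0-2s\|\le1$. Since $G=(g_0-2s)+2\sum_{i=1}^m f_i$, we get
$$\frac{2m+1}{\|T^{-1}\|}\le\|TG(y)\|\le\|T\|+2m\varepsilon.$$
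As $\varepsilon>0$ was arbitrary, the theorem follows. ∎

## 3. Theorems A and B

*Proof of Theorem A.* Put $\beta=\omega^\alpha k$ and $m=\lfloor n/k\rfloor\ge1$. Then $\beta m\le\omega^\alpha n$, so Theorem 1 applies by monotonicity. Since $n+1\le k(m+1)$,
$$\|T\|\|T^{-1}\|\ge2\Big\lfloor\frac nk\Big\rfloor+1\ge\max\Big\{3,\frac{2n+2-k}{k}\Big\}.\qquad∎$$

*Proof of Theorem B.* Fix $m\ge1$ with $2m+1>\|T\|\|T^{-1}\|$. By Theorem 1,
$$c_{\rm pb}(K^{(\beta m)},K)\le c_*(L^{(\beta)},L)\qquad\text{for every ordinal }\beta.$$
The inequality between the minima follows, because $\beta<\omega^\alpha$ implies $\beta m<\omega^\alpha$. A sufficiently large $\beta$ gives the inequality for the perfect kernels. Taking $\beta=0$ gives $c(K)\le c_{\rm pf}(L,L)$.

It remains to recall the classical inequality $c_{\rm pf}(L,L)\le c(L)$ (compare [6, Lemma 4.2] and [7, Lemma 2.1]). We include its proof. Let $\mathcal W$ be a point-finite family of nonempty open subsets of $L$, and let $o(y)$ be the number of its members containing $y$. The sets $\{o\le N\}$ are closed and cover $L$. By Baire's theorem, every nonempty open set contains a nonempty open set $V$ on which $o$ is bounded. If $y$ maximizes $o$ on $V$, then $V\cap\bigcap\{W\in\mathcal W:y\in W\}$ meets only those members of $\mathcal W$ that contain $y$.

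Now take a maximal disjoint family of nonempty open sets, each meeting only finitely many members of $\mathcal W$. By the above, its union is dense, so it meets every member of $\mathcal W$. Therefore $|\mathcal W|\le\aleph_0\cdot c(L)=c(L)$. ∎

## 4. The constant is optimal

This section is not needed for the proofs above. It uses the familiar device of taking differences along retractions; compare the exact distance $2n+1$ for finite heights in [2].

**Proposition 4.** *Let $\alpha$ be an ordinal and $n\ge k\ge1$. There are compact spaces $K,L$ satisfying the hypotheses of Theorem A, in both cases (i) and (ii) with $E=\mathbb R$, and an embedding $T:C(K)\to C(L)$ with $\|T\|\|T^{-1}\|=2\lfloor n/k\rfloor+1$.*

*Proof.* Put $\beta=\omega^\alpha k$, $\gamma=\omega^\alpha n$ and $m=\lfloor n/k\rfloor$, so that $\beta m\le\gamma<\beta(m+1)$.

*The space $K$.* Let $S=[0,\omega^\gamma]$, so that $S^{(\gamma)}=\{\omega^\gamma\}$. Let $D$ be an uncountable discrete space, and let $K=(D\times S)\cup\{\infty\}$ be the one-point compactification of $D\times S$. Then
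$$K^{(\eta)}=(D\times S^{(\eta)})\cup\{\infty\}\quad(\eta\le\gamma),\qquad K^{(\gamma+1)}=\{\infty\}.$$
The disjoint open sets $\{d\}\times S$ show that $c_{\rm pb}(K^{(\gamma)},K)$ is uncountable.

Put $A_i=K^{(\beta i)}$ for $0\le i\le m$. Any closed set $C\subseteq S$ containing $\omega^\gamma$ is a retract of $S$, by the map $t\mapsto\min\{u\in C:u\ge t\}$. Apply this with $C=S^{(\beta i)}$ on each $\{d\}\times S$, and fix $\infty$. This gives continuous retractions $r_i:K\to A_i$.

*The space $L$.* For $1\le i\le m$, let $L_i$ be the one-point compactification of $A_{i-1}\setminus A_i$. Since $A_{i-1}^{(\beta)}=A_i$, the set $L_i^{(\beta)}$ has at most one point. Also $A_m^{(\beta)}\subseteq\{\infty\}$. Let
$$L=L_1\sqcup\dots\sqcup L_m\sqcup A_m\sqcup[0,\omega^{\beta+1}].$$
The last summand makes $L^{(\beta)}$ countably infinite. A point-finite family of sets meeting a countable set is countable, so
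$$c_{\rm pb}(L^{(\beta)},L)\le c_{\rm pf}(L^{(\beta)},L)\le\aleph_0.$$
Thus the hypotheses of Theorem A hold.

*The operator.* For $f\in C(K)$, define $Tf$ on the summands of $L$ by
$$Tf=\tfrac12(f-f\circ r_i)\ \text{ on }L_i,\qquad Tf=f\ \text{ on }A_m,\qquad Tf=0\ \text{ on }[0,\omega^{\beta+1}],$$
with value $0$ at the added point of each $L_i$. This function is continuous because $f-f\circ r_i$ vanishes on $A_i$. Clearly $T$ is linear and $\|T\|\le1$.

Given $x_0\in K$, put $x_i=r_i(x_{i-1})\in A_i$ for $1\le i\le m$. Then
$$|f(x_0)|\le\sum_{i=1}^m|f(x_{i-1})-f(x_i)|+|f(x_m)|\le(2m+1)\|Tf\|.$$
So $T$ is an embedding with $\|T\|\|T^{-1}\|\le2m+1$. Equality holds by Theorem 1. ∎
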